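\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\DesL}{\operatorname{Des}^{\mathrm L}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ldes}{\operatorname{ldes}}
\newcommand{\supp}{\operatorname{supp}}
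\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}

\title[Block number in all Coxeter groups]{Block number and Schur positivity\\ of fully commutative elements in all Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a subset $J$ of the generators of a Coxeter group $W$ we attach a block number, extending the statistics previously studied on $S_n$ and $B_n$. We determine all pairs $(W,J)$, with $W$ finite or infinite, for which the fully commutative elements with prescribed block number form a Schur-positive set in every coset of every finite standard parabolic subgroup. This happens exactly when each component of $J$ is of type $A$, is of affine type $A$, is dihedral, or has no odd label. For finite $W$ the same condition characterizes Schur-positivity in the whole group, and for $J$ of type $A$ we give a uniform formula for the multiplicities. This formula contains the type $B$ expansion of Bagno, Biagioli, Jouhet and Roichman and yields an expansion in type $D$. The proof combines a fiber decomposition valid in all types, the generalized Temperley--Lieb algebra, and an equidistribution on cosets of rank two.
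\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Outline}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\FC(W)$ be the set of its fully commutative elements, those whose reduced words form a single commutation class. Their combinatorics was developed by Stembridge~\cite{ST1}. By results of Fan~\cite{Fan} and Graham~\cite{Graham}, they index a basis of the generalized Temperley--Lieb algebra. In the symmetric group $S_n$ they are the $321$-avoiding permutations.

\medskip

The block number of a permutation counts its indecomposable direct summands. It is one more than the size of Stanley's connectivity set~\cite{St}, which Bergeron, Hohlweg and Zabrocki~\cite{BHZ} carried over to Coxeter groups as the set of generators absent from a reduced word. Adin, Bagno and Roichman~\cite{ABR} proved that the elements of $\FC(S_n)$ with a given block number form a Schur-positive set. Bagno, Biagioli, Jouhet and Roichman~\cite{BBJR} found an analogue for the hyperoctahedral group $B_n$, using Chow's quasi-symmetric functions~\cite{Chow} and the positivity notion of Mayorova and Vassilieva~\cite{MV}. Their proof rests on an involution of Rubey~\cite{Rubey}, a decomposition of $\FC(B_n)$ into fibers, and a second decomposition into cells defined by domino insertion.

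\medskip

Here we settle the corresponding question for every Coxeter system. Kazhdan--Lusztig cells cannot simply take the place of the domino cells, since $\FC(W)$ is not a union of such cells in types $D$ and $E$ \cite[Corollary 3.1.3]{GL}. We work in the Temperley--Lieb algebra instead. We also prove positivity on each finite parabolic coset separately. This is a stronger statement already for $S_n$ and $B_n$, and it remains meaningful when $W$ is infinite.

\subsection{Main results}

For a sequence $w=[w_1,\dots,w_n]$ of distinct integers put
\[
\bl(w):=1+\#\{1\le i<n \mid \max(w_1,\dots,w_i)<\min(w_{i+1},\dots,w_n)\}.
\]
Let $\ldes(T)$ be the largest descent of a standard Young tableau $T$, or $0$ if it has none, and set
\[
a_{n,k}(q):=\sum_{T\in\SYT(n-k,k)}q^{\,n-\ldes(T)},\qquad
b_{n,k}(q):=\sum_{T\in\SYT((n,k)/(k))}q^{\,n-\ldes(T)}.
\]
Write $\x=(x_1,x_2,\dots)$ and $\x_0=(x_0,x_1,\dots)$. The right descent set is denoted by $\Des$, and the fundamental quasi-symmetric functions $F_I$, $F^B_I$, $F^D_I$ are recalled in Section~\ref{sec:qsym}. The two known results are as follows.

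\begin{theorem}[{\cite[Section 5]{ABR}, \cite[Theorem 1.2]{BBJR}}]\label{thm:known}
For $n\ge1$,
\begin{align}
\sum_{\pi\in\FC(S_n)}q^{\bl(\pi)}F_{\Des(\pi)}
 &=\sum_{k=0}^{\lfloor n/2\rfloor}a_{n,k}(q)\,s_{(n-k,k)}(\x),\label{eq:A}\\
\sum_{w\in\FC(B_n)\setminus\FC(S_n)}q^{\bl(w^{-1})}F^B_{\Des(w)}
 &=\sum_{k=1}^{n}b_{n,k}(q)\,s_{(k)}(\x)\,s_{(n-k)}(\x_0).\label{eq:B}
\end{align}
\end{theorem}

Now let $J\subseteq S$. Each $w\in W$ factors uniquely as $w=w_J\,\mu$, where $w_J$ lies in the parabolic subgroup $W_J$ and $\mu$ is the shortest element of $W_Jw$. Denote by $\supp(u)$ the set of generators occurring in a reduced word for $u$, and define
\[
\bl_J(w):=1+|J\setminus\supp(w_J)|,\qquad
\Bl_{J,j}:=\{w\in\FC(W)\mid \bl_J(w)=j\}.
\]
Suppose that $W$ is $S_n$, $B_n$ or $D_n$, and that $W_J=S_n$. Then $(w_J)^{-1}$ is the standardization of $w^{-1}$, so $\bl_J(w)=\bl(w^{-1})$. On $S_n$ this also equals $\bl(w)$.

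\begin{definition}\label{def:positive}
Let $W$ be finite. A set $A\subseteq W$ \emph{affords} a finite-dimensional complex representation $V$ of $W$ if
\begin{equation}\label{eq:affords}
\#\{w\in A\mid \Des(w)\cap L=\emptyset\}=\dim V^{W_L}\qquad\text{for all }L\subseteq S.
\end{equation}
It is \emph{Schur-positive} if it affords some representation, possibly zero.

For arbitrary $W$, a set $A\subseteq W$ is \emph{locally Schur-positive} if $\{\rho\in W_K\mid y\rho\in A\}$ is Schur-positive in $W_K$ whenever $W_K$ is finite and $y$ is the shortest element of $yW_K$.
\end{definition}

For $S_n$ and $B_n$, the first notion is the usual Schur-positivity and the Chow type $B$ Schur-positivity of~\cite{MV,BBJR}, respectively (Proposition~\ref{prop:dictionary}). For finite $W$, the second notion implies the first, by taking $K=S$.

Our main result is the following classification. Subsets of $S$ are viewed as subgraphs of the Coxeter graph, and the label $\infty$ does not count as odd.

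\begin{theorem}\label{thm:main}
For any Coxeter system $(W,S)$ and any $J\subseteq S$, the following are equivalent.
\begin{itemize}
\item[(i)] For every $j$, the set $\Bl_{J,j}$ is locally Schur-positive.
\item[(ii)] Every connected component of $J$ is of type $A$ or $\widetilde A$, or has two vertices, or has no edge with an odd label.
\end{itemize}
If $W$ is finite, then {\rm(ii)} says that every component of $J$ is of type $A$ or dihedral, and it is also equivalent to:
\begin{itemize}
\item[(iii)] For every $j$, the set $\Bl_{J,j}$ is Schur-positive.
\end{itemize}
\end{theorem}

Thus the answer depends only on $J$, and not on the ambient group. For instance, the elements $w\in\FC(B_n)$ with $\bl(w^{-1})=j$ and with prescribed entries $w_{m+1},\dots,w_n$ give a Chow type $B$ Schur-positive subset of $B_m$, for every $m\le n$. On the other hand, the choice $J=S$, which measures the connectivity set of~\cite{BHZ}, fails in every finite irreducible group of rank at least three outside type $A$.

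The multiplicities have a type-free description. Call a representation of a finite Coxeter group \emph{admissible} if its restriction to $W_{\{s,t\}}$ does not contain the sign representation, for any edge $\{s,t\}$ of the Coxeter graph.

\begin{theorem}\label{thm:formula}
Let $W$ be finite and let $J$ be of type $A_{n-1}$, so that $S_1\subset S_2\subset\dots\subset S_n=W_J$. For a representation $U$ put $d_j(U):=\dim U^{S_j}$ for $1\le j\le n$, and $d_{n+1}(U):=0$. Then for $1\le j\le n$ the set $\Bl_{J,j}$ affords
\[
\bigoplus_U U^{\oplus\,(d_j(U)-d_{j+1}(U))},
\]
where $U$ runs over the admissible irreducible representations of $W$.
\end{theorem}

For $W=B_n$ this gives~\eqref{eq:B}. For $W=D_n$ it gives the following identity.

\begin{corollary}\label{cor:D}
For $n\ge4$,
\[
\sum_{w\in\FC(D_n)}q^{\bl(w^{-1})}F^D_{\Des(w)}
=\sum_{k=0}^{\lfloor n/2\rfloor}a_{n,k}(q)\bigl(s_{(n-k,k)}(\x)+s_{(n-k,k)}(\x_0)\bigr)
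+\sum_{k=1}^{n-1}b_{n,k}(q)\,s_{(k)}(\x)\,s_{(n-k)}(\x_0).
\]
\end{corollary}

Section~\ref{sec:background} collects background. Section~\ref{sec:fibers} describes how $\FC(W)$ meets parabolic cosets. In Section~\ref{sec:TL} we show that Schur-positivity passes from a parabolic subgroup to the whole group. Section~\ref{sec:equi} studies an equidistribution on cosets of rank two, which in type $A$ turns out to imply Schur-positivity. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, without using Theorem~\ref{thm:known}. The explicit expansions, for which we use~\eqref{eq:A}, are derived in Section~\ref{sec:explicit}.

\section{Background}\label{sec:background}

\subsection{Coxeter groups and fully commutative elements}

Our reference for Coxeter groups is~\cite{BB}. Let $m_{st}$ be the order of $st$. We say that $s,t\in S$ \emph{commute} if $m_{st}=2$, which in particular requires $s\neq t$. They are \emph{adjacent} if $m_{st}\ge3$, and $m_{st}$ is then the \emph{label} of the edge $\{s,t\}$. We write $e$ for the identity, $\ell$ for the length, and $\DesL(w):=\Des(w^{-1})$ for the left descent set. Put
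\[
w^\perp:=\{s\in S\mid m_{st}=2\text{ for all }t\in\supp(w)\},\qquad
{}^JW:=\{\mu\in W\mid\DesL(\mu)\cap J=\emptyset\}.
\]
A product is \emph{reduced} if the lengths of its factors add up. The factorization $w=w_J\mu$ with $\mu\in{}^JW$ is reduced, and
\begin{equation}\label{eq:parabolic}
\DesL(w_J)=\DesL(w)\cap J,\qquad (w_H)_J=w_J\quad\text{for }J\subseteq H\subseteq S.
\end{equation}
Symmetrically, if $y$ is the shortest element of $yW_K$ and $\rho\in W_K$, then $y\rho$ is a reduced product and $\Des(y\rho)\cap K=\Des(\rho)$.

Two words are \emph{equivalent}, written $\sim$, if they differ by interchanges of consecutive commuting letters. A \emph{braid factor} is an alternating factor $sts\cdots$ of length $m_{st}$, where $3\le m_{st}<\infty$. We abbreviate ``fully commutative'' to FC, and use the following standard facts; see~\cite{ST1,BJN}.
\begin{itemize}
\item[(F1)] A word is a reduced word of an FC element if and only if no equivalent word contains a factor $ss$ or a braid factor.
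\item[(F2)] If $w$ is FC, then $s\in\Des(w)$ if and only if $s$ occurs in a given reduced word of $w$ and commutes with all letters after its last occurrence. In particular, no two descents of $w$ are adjacent.
\item[(F3)] If $w$ is FC and $s\notin\supp(w)$, then $ws$ is FC.
\item[(F4)] An end vertex of a type $A$ component of $J$ occurs at most once in a reduced word of an element of $\FC(W_J)$. (An isolated vertex counts as an end vertex.)
\end{itemize}
By (F1) and (F2), if a reduced product $uv$ is FC, then so are $u$ and $v$, and
\begin{equation}\label{eq:des}
\Des(uv)=\Des(v)\cup(\Des(u)\cap v^\perp),\qquad
\DesL(uv)=\DesL(u)\cup(\DesL(v)\cap u^\perp).
\end{equation}

The next observation is read off the list of finite Coxeter groups.

\begin{observation}\label{obs:junction}
Let $R$ be a connected Coxeter graph of finite type, with at least three vertices and not of type $A$. Then $R$ has a vertex $z$, which we call a \emph{junction}, with the following two properties.
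\begin{itemize}
\item The vertex $z$ and its neighbors form a graph of type $B_3$, $H_3$ or $D_4$.
\item Each component of $R\setminus\{z\}$ is of type $A$ and contains exactly one neighbor of $z$, which is an end vertex of that component.
\end{itemize}
In types $D$ and $E$ take the branch vertex. In types $B$, $F$ and $H$ take a vertex of degree two on the edge with label at least $4$.
\end{observation}

\subsection{Quasi-symmetric functions and Schur-positive sets}\label{sec:qsym}

In this subsection $W$ is finite. By inclusion--exclusion, the left-hand sides of~\eqref{eq:affords} carry the same information as the distribution of $\Des$ over $A$. A disjoint union of Schur-positive sets is Schur-positive, since it affords the direct sum. A Cartesian product of Schur-positive sets is Schur-positive in the direct product of the groups, since it affords the outer tensor product. Representations are right modules unless stated otherwise. With $\theta_s:=1-s$, the isomorphism between invariants and coinvariants gives
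\begin{equation}\label{eq:coinv}
\dim V^{W_L}=\dim\Bigl(V\Big/\sum_{s\in L}V\theta_s\Bigr).
\end{equation}

Let $W$ be $S_n$, $B_n$ or $D_n$, and identify generators with their indices. Thus $i\ge1$ stands for $s_i=(i,i+1)$, while $0$ stands for $[-1,2,\dots,n]$ in $B_n$ and for $[-2,-1,3,\dots,n]$ in $D_n$. For $I\subseteq S$ consider the sum over integer sequences
\[
\sum_{\substack{i_0\le i_1\le\dots\le i_n\\ j\in I\,\Rightarrow\, i_j<i_{j+1}}}x_{|i_1|}x_{|i_2|}\cdots x_{|i_n|},
\]
where $i_0:=1$ in type $A$, $i_0:=0$ in type $B$, and $i_0:=-i_2$ in type $D$. We denote it by $F_I$, $F^B_I$ and $F^D_I$, respectively. These are the fundamental functions of Gessel and of Chow~\cite{Chow}, with $x_{-i}$ and $x_i$ identified in type $D$; see also~\cite{Huang}. Let $\Q(A)$ be the sum, over $w\in A$, of the function indexed by $\Des(w)$.

For the representations of these groups we refer to \cite[Chapters 5 and 6]{GP}. The irreducible representations of $S_n$ and $B_n$ are denoted by $V_\lambda$ and $V_{\lambda,\nu}$, with the convention that the sign changes act trivially on $V_{\emptyset,\nu}$. The following dictionary is a form of Young's rule; compare~\cite{AAER,MV}.

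\begin{proposition}\label{prop:dictionary}
Define $\ch$ additively by
\[
\ch(V_\lambda):=s_\lambda(\x),\qquad \ch(V_{\lambda,\nu}):=s_\lambda(\x)\,s_\nu(\x_0),
\]
and put $\ch(V):=\ch(\Ind_{D_n}^{B_n}V)$ for a representation $V$ of $D_n$. If $A$ affords $V$, then $\Q(A)=\ch(V)$. In types $A$ and $B$ the converse holds too.
\end{proposition}

\begin{proof}
Let $W$ act on $\ZZ^n$, or on $\ZZ_{>0}^n$ in type $A$. The sequences $\mathbf i=(i_1,\dots,i_n)$ with $i_0\le\dots\le i_n$ are representatives of the orbits. The stabilizer of $\mathbf i$ is $W_{L(\mathbf i)}$, where $L(\mathbf i):=\{j\in S\mid i_j=i_{j+1}\}$. Writing $x_{\mathbf i}:=x_{|i_1|}\cdots x_{|i_n|}$, we have
\[
\Q(A)=\sum_{\mathbf i}\#\{w\in A\mid\Des(w)\cap L(\mathbf i)=\emptyset\}\,x_{\mathbf i}.
\]
We claim that $\ch(V)=\sum_{\mathbf i}\dim (V^{W_{L(\mathbf i)}})\,x_{\mathbf i}$. In type $A$ this is Young's rule. In type $B$, use the characteristic map $V_{\lambda,\nu}\mapsto s_\lambda(\mathbf u)s_\nu(\mathbf v)$. It sends the permutation representation on the orbit with monomial $x_0^{\alpha_0}x_1^{\alpha_1}\cdots$ to $h_{\alpha_0}(\mathbf v)\prod_{i\ge1}h_{\alpha_i}(\mathbf u,\mathbf v)$, so the claim is the Cauchy identity. Type $D$ follows by Frobenius reciprocity, after grouping the $D_n$-orbits into $B_n$-orbits.

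The claim proves the first assertion. It also proves the converse, because in types $A$ and $B$ the monomial $x_{\mathbf i}$ determines $\mathbf i$, and every subset of $S$ is some $L(\mathbf i)$.
\end{proof}

\section{Decomposition of $\FC(W)$ into fibers}\label{sec:fibers}

In this section $W$ is arbitrary. For $S_n\subset B_n$, the set of $\mu\in{}^JW$ for which $\pi\mu$ is FC was computed, up to taking inverses, in \cite[Theorem 4.2]{BBJR}. It depends only on the descent set of $\pi\in\FC(S_n)$. We first show that this feature is general.

\begin{theorem}\label{thm:fibers}
Let $\pi\in W_J$ and $\mu\in{}^JW$. Then $\pi\mu$ is FC if and only if $\pi$ and $\mu$ are FC and $s\mu$ is FC for every $s\in\Des(\pi)$.
\end{theorem}

\begin{proof}
The conditions are necessary, because each of these elements is a factor in a reduced factorization of $\pi\mu$.

Conversely, let $\pi$ and $\mu$ be FC, with reduced words $\boldsymbol\pi$ and $\boldsymbol\mu$, and suppose that $\pi\mu$ is not FC. Since $\boldsymbol\pi\boldsymbol\mu$ is reduced, (F1) gives $\boldsymbol\pi\boldsymbol\mu\sim\mathbf a\,\mathbf f\,\mathbf c$ with $\mathbf f$ a braid factor. Follow each letter through the interchanges, and use the subscripts $\pi$ and $\mu$ for the subwords formed by the letters that come from $\boldsymbol\pi$ and from $\boldsymbol\mu$. Then
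\[
\boldsymbol\pi\sim\mathbf a_\pi\mathbf f_\pi\mathbf c_\pi,\qquad
\boldsymbol\mu\sim\mathbf a_\mu\mathbf f_\mu\mathbf c_\mu .
\]
Whenever a letter from $\boldsymbol\mu$ stands to the left of a letter from $\boldsymbol\pi$, the two commute. No two letters of $\mathbf f$ commute, so $\mathbf f=\mathbf f_\pi\mathbf f_\mu$. Both parts are nonempty, as $\pi$ and $\mu$ are FC.

Suppose that $\mathbf f_\pi$ has at least two letters. Then both generators in $\mathbf f$ belong to $J$ and commute with all letters of $\mathbf a_\mu$. The first letter of $\mathbf f_\mu$ is therefore a left descent of $\mu$ lying in $J$, which is impossible.

Hence $\mathbf f_\pi$ is a single letter $s$. Since $\mathbf f$ has length at least three, $s$ also occurs in $\mathbf f_\mu$. So $s$ commutes with all letters of $\mathbf c_\pi$, and $s\in\Des(\pi)$. It also commutes with all letters of $\mathbf a_\mu$. Thus the reduced word $s\boldsymbol\mu$ is equivalent to $\mathbf a_\mu\mathbf f\,\mathbf c_\mu$, and $s\mu$ is not FC.
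\end{proof}

We can now describe $w_J$ as $w$ runs over the FC elements of a left coset. Note that a coset whose shortest element is not FC contains no FC elements.

\begin{proposition}\label{prop:coset}
Let $J,K\subseteq S$, and let $y\in\FC(W)$ be the shortest element of $yW_K$. Write $y=\pi\mu$ with $\pi=y_J$, and put
\[
X:=\{s\in K\mid ys\notin\FC(W)\},\qquad C:=J\cap K\cap\mu^\perp .
\]
\begin{itemize}
\item[(a)] For $\rho\in W_K$, the element $y\rho$ is FC if and only if $\rho$ lies in
\[
E:=\{\rho\in\FC(W_K)\mid\DesL(\rho)\cap X=\emptyset\}.
\]
\item[(b)] For $\rho\in E$ we have $\bl_J(y\rho)=\bl_J(y)-f(\rho)$, where
\[
f(\rho):=|\supp(\rho_C)\setminus\supp(\pi)|.
\]
\item[(c)] We have $X\subseteq\supp(y)$, and every vertex of $X$ adjacent to a vertex of $C$ lies in $J$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is Theorem~\ref{thm:fibers} applied to $K$ and $\rho^{-1}y^{-1}$.

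For (b), write $\rho=\rho_C\,\nu$, where $\nu\in W_K$ has no left descent in $C$. As $C\subseteq\mu^\perp$, we get the reduced factorization $y\rho=\pi\,\rho_C\,\mu\,\nu$. In particular $\mu\nu$ is FC, and~\eqref{eq:des} gives
\[
\DesL(\mu\nu)\cap J=(\DesL(\mu)\cap J)\cup(\DesL(\nu)\cap C)=\emptyset .
\]
So $(y\rho)_J=\pi\rho_C$, whose support is $\supp(\pi)\cup\supp(\rho_C)$.

The inclusion in (c) is (F3). A vertex $u\in X$ adjacent to a vertex of $\mu^\perp$ cannot lie in $\supp(\mu)$. Hence $u\in\supp(\pi)\subseteq J$.
\end{proof}

\section{Temperley--Lieb structure}\label{sec:TL}

In this section $W$ is finite. Let $\T=\T(W)$ be the quotient of $\CC W$ by the two-sided ideal generated by the elements
\[
\varepsilon_{st}:=\sum_{u\in W_{\{s,t\}}}(-1)^{\ell(u)}u\qquad(m_{st}\ge3).
\]
The $\T$-modules are exactly the admissible representations. Up to the automorphism $s\mapsto-s$ of $\CC W$, the algebra $\T$ is the generalized Temperley--Lieb algebra with Hecke parameter $1$. Graham's basis theorem (\cite[Theorem 6.2]{Graham}; see \cite[Proposition 2.1.3]{GL}) says that the images of the FC elements form a basis, so
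\begin{equation}\label{eq:dim}
\dim\T=|\FC(W)|.
\end{equation}

For a word $\mathbf u=u_1\cdots u_r$ put $\theta_{\mathbf u}:=\theta_{u_1}\cdots\theta_{u_r}$. Equivalent words give the same product, so $\theta_w$ is defined for $w\in\FC(W)$ by means of any reduced word. These elements form the monomial basis of~\cite{Fan,Graham}. Properties like the following are familiar (see \cite[Proposition 3.2.4]{GL} for type $B$), and we include a proof covering all labels.

\begin{lemma}\label{lem:basis}
\begin{itemize}
\item[(a)] The elements $\theta_w$, $w\in\FC(W)$, form a basis of $\T$.
\item[(b)] The left ideal $\T\theta_s$ is spanned by the $\theta_w$ with $s\in\Des(w)$. The right ideal $\theta_s\T$ is spanned by the $\theta_w$ with $s\in\DesL(w)$.
\item[(c)] If $\mu$ is FC and $s\mu$ is not, then $\theta_s\theta_\mu$ is a linear combination of elements $\theta_w$ with $\ell(w)<\ell(\mu)$.
\end{itemize}
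\end{lemma}

\begin{proof}
Let $\mathbf f$ be a braid factor in $s$ and $t$, of length $m$, with first letter $s$ and last letter $s'$. By triangularity, $\CC W_{\{s,t\}}$ has a basis consisting of $1$, $\theta_{\mathbf f}$, and the $\theta_{\mathbf g}$ for the nonempty alternating words $\mathbf g$ of length less than $m$. The $m$ members beginning with $s$ form a basis of $\theta_s\,\CC W_{\{s,t\}}$, which has dimension $m$. Likewise, the $m$ members ending with $s'$ form a basis of $\CC W_{\{s,t\}}\,\theta_{s'}$. The element $\varepsilon_{st}$ lies in both spaces, and its coefficient on $\theta_{\mathbf f}$ is $1$. Therefore, in $\T$, the element $\theta_{\mathbf f}$ is a combination of elements $\theta_{\mathbf g}$, where $\mathbf g$ is alternating, has the same first and last letters as $\mathbf f$, and has length at most $m-2$. We also have $\theta_s^2=2\theta_s$.

By (F1), repeated use of these two reductions and of commutations rewrites any $\theta_{\mathbf u}$ as a combination of the $\theta_w$. Together with~\eqref{eq:dim}, this proves (a). In (c) the word $s\boldsymbol\mu$ is reduced, so the first reduction applies to a braid factor and shortens the word by at least two letters. This proves (c).

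Consider the property of a word that $s$ occurs in it and commutes with all letters after its last occurrence. Commutations preserve this property. So do the reductions: they introduce no new letter into the factor being replaced, and if the last $s$ lies in that factor, then it is its last letter, which is kept. By (F2), $\T\theta_s$ is therefore contained in the span described in (b). The reverse inclusion is clear, and the statement on $\theta_s\T$ is symmetric.
\end{proof}

A set of the form $\{w\in\FC(W)\mid\DesL(w)=D\}$ will be called a \emph{left descent class}. The modules in the next proof are Temperley--Lieb versions of Solomon's descent representations~\cite{Solomon}.

\begin{proposition}\label{prop:classes}
Every left descent class is Schur-positive.
\end{proposition}

\begin{proof}
Let $\mathcal I:=\bigcap_{s\in D}\theta_s\T$ and $\mathcal I':=\mathcal I\cap\sum_{s\notin D}\theta_s\T$. These are right ideals. By Lemma~\ref{lem:basis}(b), the module $V:=\mathcal I/\mathcal I'$ has as a basis the $\theta_w$ with $\DesL(w)=D$. We have $\mathcal I\theta_s\subseteq\mathcal I\cap\T\theta_s$, and $\theta_w\theta_s=2\theta_w$ if $s\in\Des(w)$. Hence $V\theta_s$ is spanned by the basis elements with $s\in\Des(w)$. Now~\eqref{eq:coinv} shows that the class affords $V$.
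\end{proof}

\begin{theorem}\label{thm:lift}
Let $A\subseteq\FC(W_J)$ afford a representation $V$ of $W_J$. Then
\[
\widetilde A:=\{w\in\FC(W)\mid w_J\in A\}
\]
affords $\widetilde V:=V\otimes_{\CC W_J}\T$, which is the sum of the admissible irreducible constituents of $\Ind_{W_J}^WV$, taken with their multiplicities.
\end{theorem}

\begin{proof}
For adjacent $s,t\in J$, the multiplicity of the sign representation of $W_{\{s,t\}}$ in $V$ is
\[
\sum_{L\subseteq\{s,t\}}(-1)^{|L|}\dim V^{W_L}=\#\{\pi\in A\mid s,t\in\Des(\pi)\}=0 .
\]
So $V$ is a module over $\T_J:=\T(W_J)$.

Fix $L\subseteq S$. Let $\mu_1,\dots,\mu_N$ be the FC elements of ${}^JW$ with no descent in $L$, listed by weakly increasing length, and put
\[
I_i:=\{s\in J\mid s\mu_i\notin\FC(W)\}\cup(J\cap L\cap\mu_i^\perp).
\]
By Theorem~\ref{thm:fibers} and~\eqref{eq:des},
\begin{equation}\label{eq:fiberL}
\{w\in\FC(W)\mid\Des(w)\cap L=\emptyset\}
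=\bigsqcup_{i=1}^N\{\pi\mu_i\mid\pi\in\FC(W_J),\ \Des(\pi)\cap I_i=\emptyset\}.
\end{equation}
Consider the left $\T_J$-modules
\[
P:=\T\Big/\sum_{s\in L}\T\theta_s,\qquad M_i:=\T_J\Big/\sum_{s\in I_i}\T_J\theta_s .
\]
By Lemma~\ref{lem:basis}(b), the elements $\theta_\pi\theta_{\mu_i}$ indexed by~\eqref{eq:fiberL} form a basis of $P$, all other $\theta_w$ vanish in $P$, and $\dim P=\sum_i\dim M_i$.

Let $P_i\subseteq P$ be the submodule generated by $\theta_{\mu_1},\dots,\theta_{\mu_i}$, so that $P_0=0$ and $P_N=P$. We claim that $\theta_s\theta_{\mu_i}\in P_{i-1}$ for $s\in I_i$. If $s\mu_i$ is not FC, this follows from Lemma~\ref{lem:basis}(c). If $s\in L\cap\mu_i^\perp$, then $\theta_s\theta_{\mu_i}=\theta_{\mu_i}\theta_s$ vanishes in $P$. The claim provides surjections $M_i\to P_i/P_{i-1}$, and the dimension count shows that they are isomorphisms. By Maschke's theorem, $P\cong\bigoplus_iM_i$. It follows that
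\[
\widetilde V\Big/\sum_{s\in L}\widetilde V\theta_s\;\cong\; V\otimes_{\CC W_J}P\;\cong\;\bigoplus_{i=1}^N\Bigl(V\Big/\sum_{s\in I_i}V\theta_s\Bigr).
\]
Taking dimensions, and using~\eqref{eq:coinv} and~\eqref{eq:fiberL}, we obtain
\[
\dim\widetilde V^{W_L}=\sum_{i=1}^N\#\{\pi\in A\mid\Des(\pi)\cap I_i=\emptyset\}
=\#\{w\in\widetilde A\mid\Des(w)\cap L=\emptyset\}.
\]
Finally, $\widetilde V=(\Ind_{W_J}^WV)\otimes_{\CC W}\T$, and $\T$ is the product of the simple factors of $\CC W$ that correspond to admissible representations.
\end{proof}

\section{Equidistribution}\label{sec:equi}

\begin{definition}
A subset $A$ of a Coxeter group is \emph{balanced} if, for every edge $\{s,t\}$ with odd label and every coset $yW_{\{s,t\}}$, the set $A\cap yW_{\{s,t\}}$ has as many elements with descent $s$ as elements with descent $t$.
\end{definition}

Generators joined by an odd edge are conjugate in $W_{\{s,t\}}$, so their fixed spaces in any representation have the same dimension. Hence every locally Schur-positive set is balanced. The condition is in the spirit of the star operations of~\cite{KL} and of Assaf's local approach to Schur-positivity~\cite{Assaf}, but it only asks for an equality of cardinalities.

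\subsection{The block number on cosets of rank two}

Let $W$ and $J$ be arbitrary, and fix an edge $K=\{s,t\}$ with odd label $m$. For the shortest element $y$ of a coset $yW_K$, put
\[
\delta_y(q):=\sum_{\substack{w\in\FC(W)\cap yW_K\\ s\in\Des(w)}}q^{\bl_J(w)}
\;-\sum_{\substack{w\in\FC(W)\cap yW_K\\ t\in\Des(w)}}q^{\bl_J(w)} .
\]
Call the coset \emph{$s$-critical} if $y$ is FC and, in the notation of Proposition~\ref{prop:coset},
\[
C=K,\qquad \supp(\pi)\cap K=\{s\},\qquad s\notin X .
\]
Define $t$-critical cosets symmetrically. Critical cosets can exist only if $s,t\in J$.

\begin{lemma}\label{lem:defect}
\begin{itemize}
\item[(a)] If the coset is $s$-critical, then $\delta_y(q)=(q-1)q^{\bl_J(y)-1}$. If it is neither $s$-critical nor $t$-critical, then $\delta_y(q)=0$.
\item[(b)] If $s$ is an end vertex of a type $A$ component of $J\setminus\{t\}$, then no coset is $s$-critical.
\item[(c)] Let $s,t\in J$. Suppose that $s$ has a neighbor $u\in J\setminus\{t\}$ with $m_{su}\ge4$, or two distinct neighbors $u,v\in J\setminus\{t\}$. Then some coset is $s$-critical.
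\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $y$ is FC. The elements of $\FC(W_K)\setminus\{e\}$ form two strings $\{s,st,sts,\dots\}$ and $\{t,ts,tst,\dots\}$. Each has $m-1$ elements, half of them with descent $s$ and half with descent $t$. The set $E$ consists of $e$ and of those strings whose initial letter is not in $X$. Hence $\delta_y=0$ whenever $f$ is constant on each string contained in $E$.

This is the case if $|C|\le1$, because then $\rho_C$ is determined by $\DesL(\rho)$. Now let $C=K$, so that $\supp(y)\cap K=\supp(\pi)\cap K$. If $\supp(\pi)$ contains both $s$ and $t$, then $f=0$. If it contains neither, then $X=\emptyset$ and $f(\rho)=|\supp(\rho)|$, so $\delta_y=0$ by the symmetry between $s$ and $t$.

Suppose that $\supp(\pi)\cap K=\{s\}$; the remaining case is symmetric. If $s\in X$, then $E$ contains only the string starting with $t$, on which $f=1$. If $s\notin X$, then the coset is $s$-critical. In this case $f(s)=0$, and $f=1$ on all other elements of both strings. Thus $\delta_y=q^{\bl_J(y)}-q^{\bl_J(y)-1}$.

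(b) For an $s$-critical coset, $ys=\pi s\mu$ is a reduced factorization of an FC element. Then $\pi s\in\FC(W_{J\setminus\{t\}})$ contains $s$ twice, contrary to (F4).

(c) Take $y=su$ or $y=suv$, respectively. Then $y\in W_J$ has no descent in $K$, its support meets $K$ in $\{s\}$, and $ys$ is FC by (F1).
\end{proof}

\begin{proposition}\label{prop:balanced}
The sets $\Bl_{J,j}$ are all balanced if and only if $J$ satisfies condition {\rm(ii)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:defect}(a), these sets are all balanced if and only if no odd edge has a critical coset.

Assume (ii), and let $\{s,t\}\subseteq J$ be an odd edge. Its component is of type $A$ or $\widetilde A$, or has two vertices. After deleting either of $s,t$ from $J$, the other is an end vertex of a type $A$ component. By Lemma~\ref{lem:defect}(b), there is no critical coset.

Conversely, assume that there is no critical coset. By Lemma~\ref{lem:defect}(c), an endpoint of an odd edge of $J$ lies on at most one further edge of $J$, and that edge has label $3$. In a component containing an odd edge, connectedness then forces all labels to be odd and all degrees to be at most two. If this component has more than one edge, then all its labels are $3$. It is therefore a single edge, or is of type $A$ or $\widetilde A$.
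\end{proof}

\subsection{Balanced sets in type $A$}

For $0\le k\le\lfloor n/2\rfloor$ and $A\subseteq\FC(S_n)$, put
\[
O_k:=\{1,3,\dots,2k-1\},\qquad c_k(A):=\#\{\pi\in A\mid\Des(\pi)=O_k\}.
\]
Let $Z_k$ and $Z'_k$ be the left descent classes in $\FC(S_n)$ of $O_k$ and of $\{n-i\mid i\in O_k\}$, respectively.

\begin{theorem}\label{thm:typeA}
Every balanced set $A\subseteq\FC(S_n)$ is Schur-positive, with
\[
\Q(A)=\sum_{k=0}^{\lfloor n/2\rfloor}c_k(A)\,s_{(n-k,k)}(\x).
\]
Moreover, $\Q(Z_k)=\Q(Z'_k)=s_{(n-k,k)}(\x)$.
\end{theorem}

\begin{proof}
Put $N_A(D):=\#\{\pi\in A\mid D\subseteq\Des(\pi)\}$. The series $\Q(A)$ depends linearly on the function $N_A$. Call $D\subseteq\{1,\dots,n-1\}$ \emph{sparse} if it contains no two consecutive integers. By (F2), $N_A$ vanishes on all other sets.

Let $D\sqcup\{i\}$ and $D\sqcup\{i+1\}$ both be sparse. Then $D$ misses $\{i-1,i,i+1,i+2\}$, so the condition $D\subseteq\Des(\pi)$ is unaffected by permuting the entries in positions $i,i+1,i+2$. Summing the balance condition over the cosets of $\langle s_i,s_{i+1}\rangle$ on which $D\subseteq\Des(\pi)$ gives $N_A(D\cup\{i\})=N_A(D\cup\{i+1\})$. Such moves take any sparse set of size $k$ to $O_k$. Hence $N_A(D)=N_A(O_{|D|})$ for sparse $D$. The series $\Q(A)$ of balanced sets thus lie in a space of dimension at most $\lfloor n/2\rfloor+1$.

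There is exactly one standard tableau with at most two rows and descent set $O_k$. Indeed, $1,3,\dots,2k-1$ must lie in the first row and $2,4,\dots,2k$ in the second. The next entry, if any, must go in the first row. As there is no further descent, so must all later entries. This tableau has shape $(n-k,k)$.

By the RSK correspondence \cite[Chapter 7]{EC2}, $Z_k$ is the Knuth class of this tableau, and $\Q(Z_k)=s_{(n-k,k)}$. The set $Z_k$ is balanced, because on three consecutive positions the Knuth moves match the pattern $213$ with $231$, and $312$ with $132$. Conjugation by the longest element maps $Z_k$ to $Z'_k$ and reflects descent sets. So $N_{Z'_k}=N_{Z_k}$ and $\Q(Z'_k)=\Q(Z_k)$.

The $\lfloor n/2\rfloor+1$ functions $s_{(n-k,k)}$ are linearly independent, so they span the space found above. Write $\Q(A)=\sum_l\gamma_l\,s_{(n-l,l)}$. The coefficient of $F_{O_k}$ in $s_{(n-l,l)}$ is $1$ if $l=k$ and $0$ otherwise. Therefore $\gamma_k=c_k(A)$.
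\end{proof}

We need a refinement which also records whether the last generator occurs.

\begin{corollary}\label{cor:marked}
Let $n\ge2$ and let $A\subseteq\FC(S_n)$ be balanced. Then there is a bijection from $A$ to a disjoint union of copies of left descent classes which preserves both $\Des(\pi)$ and the property $s_{n-1}\in\supp(\pi)$.
\end{corollary}

\begin{proof}
The set $A^\circ:=A\cap S_{n-1}$ is balanced in $S_{n-1}$. Clearly $c_k(A^\circ)\le c_k(A)$, with equality for $k=0$, and $c_k(A^\circ)=0$ if $2k=n$. Let $Z$ be the disjoint union, over all $k$, of $c_k(A^\circ)$ copies of $Z_k$ and $c_k(A)-c_k(A^\circ)$ copies of $Z'_k$. By Theorem~\ref{thm:typeA}, $\Q(Z)=\Q(A)$.

For $k\ge1$ the class $Z'_k$ does not meet $S_{n-1}$. For $2k<n$, the set $Z_k\cap S_{n-1}$ is the left descent class of $O_k$ in $\FC(S_{n-1})$. By Theorem~\ref{thm:typeA} for $S_{n-1}$, the part of $Z$ inside $S_{n-1}$ has the same descent distribution as $A^\circ$. Subtracting, the part outside $S_{n-1}$ has the same descent distribution as $A\setminus A^\circ$.
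\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The last ingredient joins several balanced sets at a junction.

\begin{lemma}\label{lem:glue}
Let $R$ and $z$ be as in Observation~\ref{obs:junction}, and let $R_1,\dots,R_p$ be the components of $R\setminus\{z\}$. If the sets $A_i\subseteq\FC(W_{R_i})$ are balanced, then
\[
\Lambda(A_1,\dots,A_p):=\{\rho\in\FC(W_R)\mid z\notin\DesL(\rho),\ \rho_{R_i}\in A_i\text{ for all }i\}
\]
is Schur-positive in $W_R$.
\end{lemma}

\begin{proof}
Let $t_i\in R_i$ be the neighbor of $z$. Write $\rho=\pi_1\cdots\pi_p\,\nu$, where $\pi_i=\rho_{R_i}$ and $\DesL(\nu)\subseteq\{z\}$. Fix $\nu$, and let each $\pi_i$ vary in $\FC(W_{R_i})$. By Theorem~\ref{thm:fibers}, the sets $\Des(\pi_i)$ determine whether $\rho$ is FC. If it is, then by~\eqref{eq:des} they also determine $\Des(\rho)$, and
\[
z\in\DesL(\rho)\iff z\in\DesL(\nu)\ \text{ and }\ t_i\notin\supp(\pi_i)\text{ for all }i .
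\]

Number the path $R_i$ so that $t_i$ comes last, and apply the bijection of Corollary~\ref{cor:marked} to each $\pi_i$, keeping $\nu$ fixed. This gives a $\Des$-preserving bijection from $\Lambda(A_1,\dots,A_p)$ to a disjoint union of copies of sets $\Lambda(Y_1,\dots,Y_p)$, where $Y_i$ is the left descent class in $\FC(W_{R_i})$ of some $D_i\subseteq R_i$. By~\eqref{eq:parabolic}, $\Lambda(Y_1,\dots,Y_p)$ is the left descent class of $D_1\cup\dots\cup D_p$ in $\FC(W_R)$. Proposition~\ref{prop:classes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). Locally Schur-positive sets are balanced, so Proposition~\ref{prop:balanced} applies.

\smallskip
(ii)$\Rightarrow$(i). Let $W_K$ be finite and let $y$ be the shortest element of $yW_K$. We may assume that $y$ is FC, and we use $X$, $C$, $E$ and $f$ from Proposition~\ref{prop:coset}. For $R\subseteq K$ and $r\ge0$, put
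\[
E(R,r):=\{\rho\in E\cap W_R\mid f(\rho)=r\}=\{\rho\in W_R\mid y\rho\in\Bl_{J,\,\bl_J(y)-r}\}.
\]
By Proposition~\ref{prop:balanced}, each $E(R,r)$ is balanced in $W_R$. Call $R$ \emph{good} if $E(R,r)$ is Schur-positive in $W_R$ for all $r$. We must show that $K$ is good.

Let $H:=C\cup X$. By~\eqref{eq:parabolic},
\[
E(K,r)=\{\rho\in\FC(W_K)\mid\rho_H\in E(H,r)\}.
\]
By Theorem~\ref{thm:lift}, it suffices to show that $H$ is good.

If $R'\subseteq K$ has components $R_1,\dots,R_p$ and $\rho_i\in W_{R_i}$, then $\rho_1\cdots\rho_p$ lies in $E$ if and only if every $\rho_i$ does. In that case $f(\rho_1\cdots\rho_p)=\sum_if(\rho_i)$. Thus
\begin{equation}\label{eq:product}
E(R',r)=\bigsqcup_{r_1+\dots+r_p=r}E(R_1,r_1)\times\dots\times E(R_p,r_p).
\end{equation}
So it suffices to show that each component $R$ of $H$ is good. There are three cases.

\begin{enumerate}
\item If $R$ is of type $A$, then it is good by Theorem~\ref{thm:typeA}.

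\item Suppose that $R=\{s,t\}$. The identity affords the trivial representation, and every other element of $\FC(W_R)$ has exactly one descent. If $m_{st}$ is even, each such element affords the linear character which is $-1$ on its descent and $1$ on the other generator. If $m_{st}$ is odd, the non-identity elements of a balanced subset of $\FC(W_R)$ can be split into pairs with descent sets $\{s\}$ and $\{t\}$. Each pair affords the reflection representation. So $R$ is good.

\item Otherwise $R$ has a junction $z$. We claim that $z\notin C$. Indeed, if $z\in C$, then $z$ and all its neighbors in $R\subseteq C\cup X$ lie in $J$, by Proposition~\ref{prop:coset}(c). Then $J$ contains a subgraph of type $B_3$, $H_3$ or $D_4$, which (ii) excludes.

Hence $z\in X\setminus C$. Let $R':=R\setminus\{z\}$, with components $R_1,\dots,R_p$. Since $z\in X$, an element $\rho\in\FC(W_R)$ lies in $E$ if and only if $z\notin\DesL(\rho)$ and $\rho_{R'}\in E$. Since $C\cap R\subseteq R'$, we then have $f(\rho)=f(\rho_{R'})$. By~\eqref{eq:product},
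\[
E(R,r)=\bigsqcup_{r_1+\dots+r_p=r}\Lambda\bigl(E(R_1,r_1),\dots,E(R_p,r_p)\bigr),
\]
and $R$ is good by Lemma~\ref{lem:glue}.
\end{enumerate}

\smallskip
From now on let $W$ be finite. A connected graph of finite type with at least three vertices is a tree and has an edge labeled $3$. So (ii) takes the stated simpler form. The implication (i)$\Rightarrow$(iii) is the case $K=S$.

\smallskip
(iii)$\Rightarrow$(ii). Suppose that (ii) fails. Then some component of $J$ has a junction $s$. Let $t\in J$ be a neighbor of $s$ with $m_{st}=3$. By Lemma~\ref{lem:defect}(c), some coset of $W_{\{s,t\}}$ is $s$-critical. Since $t$ is an end vertex of a type $A$ component of $J\setminus\{s\}$, no coset is $t$-critical, by Lemma~\ref{lem:defect}(b). Summing Lemma~\ref{lem:defect}(a) over all cosets gives
\[
\sum_{\substack{w\in\FC(W)\\ s\in\Des(w)}}q^{\bl_J(w)}-\sum_{\substack{w\in\FC(W)\\ t\in\Des(w)}}q^{\bl_J(w)}
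=(q-1)\sum_{y}q^{\bl_J(y)-1}\ne0,
\]
where $y$ runs over the shortest elements of the $s$-critical cosets. So in some $\Bl_{J,j}$ the conjugate generators $s$ and $t$ are descents of different numbers of elements. Such a set cannot satisfy~\eqref{eq:affords}.
\end{proof}

\begin{example}
For $W=B_3$ and $J=S$ we have
\[
\Bl_{S,2}=\{s_0s_1,\ s_1s_0,\ s_0s_1s_0,\ s_1s_0s_1,\ s_1s_2,\ s_2s_1,\ s_0s_2\}.
\]
Three of these elements have descent $s_1$, but only two have descent $s_2$.
\end{example}

\begin{remark}
Full commutativity cannot be dropped from Theorem~\ref{thm:main}. Of the seven permutations in $S_4$ with two blocks, three have a descent at $1$ and four have a descent at $2$.
\end{remark}

\section{Explicit expansions}\label{sec:explicit}

For a representation $U$ of a group containing $S_n$, put
\[
p_U(q):=\sum_{j=1}^n\bigl(d_j(U)-d_{j+1}(U)\bigr)q^j .
\]
This polynomial depends only on the restriction of $U$ to $S_n$, and it is additive in $U$. Suppose that this restriction has characteristic $s_{\lambda/\nu}=\sum_{T\in\SYT(\lambda/\nu)}F_{\Des(T)}$. The subgroup $S_j$ is conjugate to $\langle s_{n-j+1},\dots,s_{n-1}\rangle$, so by Young's rule $d_j(U)$ counts the tableaux $T$ with $\ldes(T)\le n-j$. Therefore
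\begin{equation}\label{eq:pU}
p_U(q)=\sum_{T\in\SYT(\lambda/\nu)}q^{\,n-\ldes(T)} .
\end{equation}
In particular, $p_U=a_{n,k}$ for the characteristic $s_{(n-k,k)}$, and $p_U=b_{n,k}$ for the characteristic $s_{(k)}s_{(n-k)}=s_{(n,k)/(k)}$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By the branching rule, the admissible irreducible representations of $S_n$ are the $V_{(n-k,k)}$. By~\eqref{eq:A}, \eqref{eq:pU} and Proposition~\ref{prop:dictionary}, the set $\{\pi\in\FC(S_n)\mid\bl(\pi)=j\}$ affords a representation $V$ such that
\[
\dim\operatorname{Hom}_{S_n}(V,U)=d_j(U)-d_{j+1}(U)
\]
for each $U=V_{(n-k,k)}$. By additivity, this holds for all admissible representations of $S_n$, and hence for the restriction of any admissible representation of $W$. Now apply Theorem~\ref{thm:lift} and Frobenius reciprocity.
\end{proof}

When $W$ is $B_n$ or $D_n$, Theorem~\ref{thm:formula} and Proposition~\ref{prop:dictionary} give
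\begin{equation}\label{eq:series}
\sum_jq^j\,\Q(\Bl_{J,j})=\sum_Up_U(q)\ch(U),
\end{equation}
with $U$ admissible and irreducible. It remains to list these representations.

Let $W=B_n$. The restriction of $V_{\lambda,\nu}$ to $S_n$ has characteristic $s_\lambda s_\nu$. It is therefore admissible exactly when $\lambda$ and $\nu$ have at most two rows in total. The restriction to $B_2$ contains the sign representation $V_{(1,1),\emptyset}$ exactly when $\lambda$ has at least two rows. So the admissible irreducible representations are
\[
V_{\emptyset,(n-k,k)}\quad(0\le k\le\lfloor n/2\rfloor)\qquad\text{and}\qquad V_{(k),(n-k)}\quad(1\le k\le n).
\]
The first family contributes $\sum_ka_{n,k}(q)s_{(n-k,k)}(\x_0)$ to~\eqref{eq:series}. By~\eqref{eq:A} this equals the contribution of $\FC(S_n)$ to the left-hand side, because $F^B_I=F_I(\x_0)$ when $0\notin I$. What remains is the identity~\eqref{eq:B} of~\cite{BBJR}.

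\begin{proof}[Proof of Corollary~\ref{cor:D}]
For $\lambda\ne\nu$, the representations $V_{\lambda,\nu}$ and $V_{\nu,\lambda}$ restrict to the same irreducible representation of $D_n$, which induces to $V_{\lambda,\nu}\oplus V_{\nu,\lambda}$. The restriction of $V_{\lambda,\lambda}$ splits into two irreducible halves, each of which induces to $V_{\lambda,\lambda}$. This accounts for all irreducible representations of $D_n$.

Since $n\ge4$, all subgroups $W_{\{s,t\}}$ with $s,t$ adjacent are conjugate in $D_n$ to $S_3$. The two halves of $V_{\lambda,\lambda}$ are conjugate under the sign change of the last coordinate. That element centralizes $S_3$, so the halves have the same restriction to $S_3$. In all cases, then, admissibility means that the two partitions have at most two rows in total.

The pair $\{\emptyset,(n-k,k)\}$ contributes $a_{n,k}(q)\bigl(s_{(n-k,k)}(\x)+s_{(n-k,k)}(\x_0)\bigr)$ to~\eqref{eq:series}. For $1\le k<n/2$, the pair $\{(k),(n-k)\}$ has $p_U=b_{n,k}=b_{n,n-k}$, and it contributes the terms indexed by $k$ and $n-k$ in the second sum of the corollary. If $n=2k$, each half of $V_{(k),(k)}$ has $\ch=s_{(k)}(\x)s_{(k)}(\x_0)$, and their two polynomials $p_U$ add up to $b_{n,k}$. This gives the remaining term.
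\end{proof}

\end{document}
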